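\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Notation}[Definition]{Notation}

\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\theoremstyle{plain}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
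\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mot}{\mathbf{Mot}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Vect}{\mathbf{Vect}}

\title{Motives of Finite Semisimple 2-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We linearize the homotopy category of the 3-category of finite semisimple 2-categories, and deform it by a complex parameter. The resulting symmetric monoidal category is shown to be semisimple for all but countably many values of the parameter, and semisimple modulo negligible morphisms for every value. We classify its indecomposable objects, and deduce that Morita equivalence of fusion categories is detected by counting bimodule categories.
\end{abstract}

\section*{Introduction}

Under the Cobordism Hypothesis (see \cite{Lur}), multifusion categories give three-dimensional topological field theories, and bimodule categories give domain walls between them (see \cite{DSPS20}). D\'ecoppet proved in \cite{Dec} that the 3-category $\mathbf{Mult}$ they form is equivalent to the 3-category $\mathbf{FSS2C}$ of the finite semisimple 2-categories of \cite{DR}. One would like to know how the objects of this 3-category are built out of one another. The difficulty lies in the 1-morphisms: a composite of two indecomposable bimodule categories can split into many pieces, in a way that is rarely known. Algebraic correspondences pose a similar problem, and the classical remedy is to take linear combinations and to split idempotents. We do this for $\mathbf{FSS2C}$, and determine the structure of the resulting category of motives.

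This category comes in a family $\Mot_t$ indexed by $t\in\mathbb{C}$. Each summand of a composite of bimodule categories has a canonical mass $\mu\in(0,1]$, and we count it with the coefficient $\mu^{-t}$. At $t=0$ one recovers the linearized homotopy category of $\mathbf{FSS2C}$. It helps to think of $t+1$ as the genus of a surface on which the field theories are evaluated, as the dimension of a motive is given by the Verlinde formula for that genus.

The construction occupies section \ref{sec:construction}. In section \ref{sec:structure}, we attach to a connected finite semisimple 2-category $\mathfrak{C}$ its zeta matrix $Z_{\mathfrak{C}}(t)$. Its rows and columns are indexed by the simple objects, and its $(M,N)$ entry is the sum of $d(f)^{-2t}$ over the simple 1-morphisms $f$ between $M$ and $N$, where $d$ is the Frobenius--Perron dimension. Our main result is the following.

\begin{namedthm*}{Theorem \ref{thm:main}}
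Let $t\in\mathbb{C}$.
\begin{enumerate}
\item The indecomposable objects of $\Mot_t$ correspond to the pairs formed by a Morita class of fusion categories and an irreducible representation of its Brauer--Picard group.
\item The category $\Mot_t$ is semisimple if and only if $\det Z_{\mathfrak{C}}(t)\neq 0$ for every connected finite semisimple 2-category $\mathfrak{C}$. This holds for all but countably many $t$.
\item The quotient of $\Mot_t$ by the negligible morphisms is always semisimple.
\end{enumerate}
\end{namedthm*}

\noindent We also decompose the motive of every finite semisimple 2-category in the semisimple case. For such $t$, the category $\Mot_t$ is a symmetric tensor category of superexponential growth, whereas the quotient at $t=0$ is the category of representations of a supergroup. One consequence can be stated without any of this language. If $n(\cC,\cD)$ is the number of indecomposable bimodule categories between two fusion categories, then
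$$n(\cC,\cC)+n(\cD,\cD)\geq 2\,n(\cC,\cD),$$
with equality exactly when $\cC$ and $\cD$ are Morita equivalent. The Frobenius--Perron theory that we need is proven in appendix \ref{sec:FP}.

The closest earlier results concern finite groups and bisets. In that setting, the analogue of the first assertion is Bouc's classification of the simple biset functors \cite{Bou}, and the semisimplicity of a generic deformation is due to Barker and \"O\u{g}\"ut \cite{BO}. Our induction on the size of objects follows the pattern used by Knop \cite{Kno} for interpolation categories in the style of \cite{Del07}. The third assertion is modelled on Jannsen's theorem \cite{Jan}. Our factorization of bimodule categories is a counterpart of the description of the Lagrangian algebras in a Deligne product given in \cite{DNO}. The idea that distinct boundary conditions become orthogonal in large genus comes from the physics literature (see \cite{DS} and \cite{Bar}).

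Two things are not done here. We do not determine the exceptional values of $t$, beyond the criterion above and the fact that all integers $t\geq -1$ are among them. Nor do we construct functors to representations of mapping class groups, so the interpretation of $t+1$ as a genus serves only as motivation.

\section{Weighted Bimodule Categories}\label{sec:construction}

Fusion categories are taken over an algebraically closed field $\mathds{k}$ of characteristic zero, and all module categories are finite semisimple. Our categories of motives are linear over $\mathbb{C}$, whatever $\mathds{k}$ is.

\subsection{Definitions}

For a finite semisimple category $\cM$, let $K(\cM)$ be the real vector space on the set $Irr(\cM)$ of classes of simple objects, with the inner product $\langle m,m'\rangle=\dim Hom(m,m')$. A vector is called positive if all of its coordinates are strictly positive. The next lemma is well known. A proof is included in appendix \ref{sec:FP}.

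\begin{Lemma}\label{lem:FP}
Let $\cA$ be an indecomposable multifusion category, let $e_i$ be the simple summands of its unit, and write $\cA_{ij}=e_i\otimes\cA\otimes e_j$. There are linear maps $d:K(\cA_{ij})\rightarrow\mathbb{R}$, positive on simple objects, that are multiplicative on composable objects, are invariant under duality, and agree with the Frobenius--Perron dimension on $\cA_{ii}$. For $X$ in $\cA_{ij}$, the vectors $R_{ij}=\sum_{Y\in Irr(\cA_{ij})}d(Y)Y$ satisfy
$$X R_{jk}=d(X)R_{ik},\qquad R_{ki}X=d(X)R_{kj}.$$
The number $\|R_{ij}\|^2$ does not depend on $i$ and $j$.
\end{Lemma}

\begin{Notation}
We write $|\cA|=\|R_{ij}\|^2$, and call this number the size of $\cA$. For a fusion category $\cC$, the size is the Frobenius--Perron dimension, and we write $R_{\cC}$ for $R_{11}$. The category $\cC$ with the reversed tensor product is denoted by $\cC^{mp}$.
\end{Notation}

We shall use the following standard facts about fusion categories $\cC$ and $\cD$.

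\begin{enumerate}
\item[(F1)] Up to equivalence, there are finitely many indecomposable $(\cC,\cD)$-bimodule categories, and finitely many fusion categories of bounded size. Both are forms of Ocneanu rigidity \cite{ENO05}. In particular, the Brauer--Picard group $\Gamma_{\cC}$ of invertible $(\cC,\cC)$-bimodule categories is finite.
\item[(F2)] If $\cM$ is a non-zero right $\cD$-module category, then $End_{\cD}(\cM)$ is an indecomposable multifusion category of size $|\cD|$ \cite{ENO05}. A $(\cC,\cD)$-bimodule category $\cM$ is invertible if and only if the action functor $\cC\rightarrow End_{\cD}(\cM)$ is an equivalence \cite{ENO10}.
\item[(F3)] Right and left $\cD$-module categories have the form ${}_A\cD$ and $\cD_B$ for separable algebras $A$ and $B$ in $\cD$, and both kinds are classified by the Morita classes of these algebras \cite{EGNO}. Their relative Deligne product is the finite semisimple category ${}_A\cD_B$ of bimodules, with $m\boxtimes n=m\otimes n$ \cite{DSPS19,DSPS20}.
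\end{enumerate}

\begin{Definition}
A weight on a $(\cC,\cD)$-bimodule category $\cM$ is a positive vector $R$ in $K(\cM)$ such that $cRx=d(c)d(x)R$ for all $c$ in $\cC$ and $x$ in $\cD$. If $\cP$ is a bimodule summand of $\cM$, and $R_{\cP}$ is the component of $R$ in $K(\cP)$, the mass of $\cP$ is
$$\mu(\cP)=\frac{\|R_{\cP}\|^2}{\sqrt{|\cC||\cD|}}.$$
\end{Definition}

An indecomposable bimodule category has a weight, which is unique up to a scalar, by proposition 3.4.4 of \cite{EGNO}. We call the weight of mass $1$ normal. For instance, $R_{\cC}$ is the normal weight on the identity bimodule $\cC$.

\begin{Lemma}\label{lem:mass}
Let $(\cM,R)$ be a weighted $(\cC,\cD)$-bimodule category, and $(\cN,R')$ a weighted $(\cD,\cE)$-bimodule category. Then $|\cD|^{-1}R\boxtimes R'$ is a weight on $\cM\boxtimes_{\cD}\cN$, of total mass $\mu(\cM)\mu(\cN)$.
\end{Lemma}

\begin{proof}
Write $\cM={}_A\cD$ and $\cN=\cD_B$ as in (F3). Every bimodule $Y$ is a summand of $Y\otimes B$, so the vector $R\boxtimes R'$ is positive. It is clearly an eigenvector for the actions of $\cC$ and $\cE$, with the required eigenvalues.

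For $m$ in $\cM$, the right $\cD$-module functor $x\mapsto m\otimes x$ has a right adjoint $\underline{Hom}(m,-)$, which is a right $\cD$-module functor as well. Passing to right $B$-modules gives
$$Hom(m\boxtimes n,m'\boxtimes n')\cong Hom_{\cN}(n,\underline{Hom}(m,m')\otimes n').$$
Taking dimensions, we get
$$\langle m\boxtimes n,m'\boxtimes n'\rangle=\sum_{x\in Irr(\cD)}\langle mx,m'\rangle\langle n,xn'\rangle.$$
Therefore $\|R\boxtimes R'\|^2=\sum_x d(x)^2\|R\|^2\|R'\|^2=|\cD|\,\|R\|^2\|R'\|^2$, which is the claim about the mass.
\end{proof}

\subsection{The Category of Motives}

Fix $t\in\mathbb{C}$. For fusion categories $\cC$ and $\cD$, let $Hom(\cC,\cD)$ be the complex vector space with basis the classes $[\cP]$ of indecomposable $(\cC,\cD)$-bimodule categories. A weighted bimodule category determines the element
$$[\cM,R]=\sum_{\cP}\mu(\cP)^{-t}[\cP],$$
where $\cP$ runs over the indecomposable summands of $\cM$. We define composition on basis elements by
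\begin{equation}\label{eq:composition}
[\cN,R']\circ[\cM,R]=[\cM\boxtimes_{\cD}\cN,\,|\cD|^{-1}R\boxtimes R'],
\end{equation}
with $R$ and $R'$ the normal weights.

\begin{Proposition}\label{prop:category}
This composition defines a $\mathbb{C}$-linear category. The Deligne tensor product makes it rigid symmetric monoidal, with unit $\Vect$, and with $\cC^{mp}$ dual to $\cC$.
\end{Proposition}

\begin{proof}
The symbol $[\cM,R]$ is additive under direct sums, and $[\cM,aR]=a^{-2t}[\cM,R]$ for $a>0$. Every weight is a sum of positive multiples of normal weights. Hence equation (\ref{eq:composition}) holds for all weighted bimodule categories. In the same way, as size is multiplicative under $\boxtimes$, the bilinear extension of $[\cM]\otimes[\cM']=[\cM\boxtimes\cM']$ satisfies
$$[\cM,R]\otimes[\cM',R']=[\cM\boxtimes\cM',R\otimes R'].$$

Fusion categories and equivalence classes of bimodule categories form a rigid symmetric monoidal category \cite{DSPS20}. We check that its axioms hold with weights. The equivalences expressing associativity and the interchange law preserve elementary tensors, so they preserve our weights. The equivalence $\cC\boxtimes_{\cC}\cM\simeq\cM$ sends $|\cC|^{-1}R_{\cC}\boxtimes R$ to $R$, and similarly on the right. The associators, unitors and symmetries come from tensor equivalences. With their normal weights, composing with them twists an action and leaves the weight unchanged. They are therefore natural and coherent.

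Finally, the evaluation and coevaluation are both given by the category $\cC$, and we equip them with their normal weights. The two zigzag composites are equivalent to identity bimodule categories. These are indecomposable, and they have mass $1$ by lemma \ref{lem:mass}. So the zigzag identities hold.
\end{proof}

\begin{Definition}
The category of motives $\Mot_t$ is the Cauchy completion of the category of proposition \ref{prop:category}, that is, the Karoubi envelope of its completion under direct sums.
\end{Definition}

By (F1), the $Hom$-spaces of $\Mot_t$ are finite-dimensional, so the Krull--Schmidt theorem holds in it. The endomorphism algebra of the unit is $\mathbb{C}$, and we write $Tr$ for the categorical trace.

\begin{Remark}\label{rem:exponential}
Let us call a finite linear combination of functions $t\mapsto a^t$ with $a>0$ an exponential polynomial. In the bases above, the structure constants of $\Mot_t$ and the traces of the basis endomorphisms are exponential polynomials.
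\end{Remark}

\begin{Remark}
By \cite{Dec}, a finite semisimple 2-category $\mathfrak{C}$ is a finite direct sum of connected ones, each of the form $\Mod(\cC_i)$ for a fusion category $\cC_i$. Further, linear 2-functors $\Mod(\cC)\rightarrow\Mod(\cD)$ correspond to $(\cC,\cD)$-bimodule categories. We call $\bigoplus_i\cC_i$ the motive of $\mathfrak{C}$. At $t=0$ the masses play no role, so $\Mot_0$ is obtained from the homotopy category of $\mathbf{FSS2C}$ by complexifying the monoids of 2-functors and splitting idempotents.
\end{Remark}

\section{The Structure of the Category of Motives}\label{sec:structure}

\subsection{Images of Bimodule Categories}

A tensor functor is called dominant if every simple object of its target is a summand of an object in its image. The following inequality is proven in appendix \ref{sec:FP}.

\begin{Lemma}\label{lem:dominant}
Let $F:\cC\rightarrow\cA$ be a dominant tensor functor from a fusion category to an indecomposable multifusion category. Then $|\cA|\leq|\cC|$, and equality holds if and only if $F$ is an equivalence.
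\end{Lemma}

\begin{Definition}
Let $\cM$ be an indecomposable $(\cC,\cD)$-bimodule category, with action functor $L:\cC\rightarrow End_{\cD}(\cM)$. The image $Im(\cM)$ is the full subcategory of $End_{\cD}(\cM)$ on the summands of the objects $L(c)$. We call $\cM$ an embedding if $L$ is fully faithful, and write $Emb(\cC,\cD)$ for the set of classes of embeddings.
\end{Definition}

The image is a multifusion category. The simple summands of its unit are the projections onto the indecomposable $\cD$-module summands of $\cM$. The action of $\cC$ connects all of these summands, so $Im(\cM)$ is indecomposable. We set $\rho(\cM)=|Im(\cM)|$.

\begin{Lemma}\label{lem:image}
Let $\cM$ be an indecomposable $(\cC,\cD)$-bimodule category.
\begin{enumerate}
\item We have $\rho(\cM)\leq\min(|\cC|,|\cD|)$. Moreover, $\rho(\cM)=|\cC|$ if and only if $\cM$ is an embedding, and $\rho(\cM)=|\cC|=|\cD|$ if and only if $\cM$ is invertible.
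\item The morphism $[\cM]$ factors through a fusion category of size $\rho(\cM)$.
\item For any $(\cD,\cE)$-bimodule category $\cN$, each indecomposable summand $\cP$ of $\cM\boxtimes_{\cD}\cN$ satisfies $\rho(\cP)\leq|\cD|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\cJ=Im(\cM)$, and let $e$ be a simple summand of its unit. The fusion category $e\cJ e$ is a full subcategory of $e\,End_{\cD}(\cM)\,e$, which has size $|\cD|$ by (F2). Thus $\rho(\cM)\leq|\cD|$. Lemma \ref{lem:dominant} applied to $\cC\rightarrow\cJ$ shows that $\rho(\cM)\leq|\cC|$, with equality exactly for embeddings. If $\cM$ is an embedding, then $End_{\cD}(\cM)$ is fusion, and $L$ is an equivalence if and only if $|\cC|=|\cD|$. Together with (F2), this proves the first point.

As $\cJ$ is indecomposable, $\cJ e\boxtimes_{e\cJ e}e\cJ\simeq\cJ$. Tensoring with $\cM$ over $\cJ$ gives an equivalence of $(\cC,\cD)$-bimodule categories
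$$\cJ e\boxtimes_{e\cJ e}e\cM\simeq\cM.$$
Choose any weights on the two factors. Since $\cM$ is indecomposable, the composite of the corresponding morphisms is a non-zero multiple of $[\cM]$. This proves the second point.

For the third, note that $\cC$ acts on $\cM\boxtimes_{\cD}\cN$ through the tensor functor
$$G:End_{\cD}(\cM)\rightarrow End_{\cE}(\cM\boxtimes_{\cD}\cN),\qquad X\mapsto X\boxtimes Id_{\cN}.$$
Let $p$ be the projection onto an indecomposable $\cE$-module summand of $\cP$. It is a summand of $G(e')$ for some simple summand $e'$ of the unit of $End_{\cD}(\cM)$. The fusion category $\cD'=e'\,End_{\cD}(\cM)\,e'$ has size $|\cD|$. The summands of the objects in $G(\cD')$ form a multifusion category. Let $\cA$ be its indecomposable direct factor containing $p$. Then $G$ induces a dominant tensor functor $\cD'\rightarrow\cA$, so $|\cA|\leq|\cD|$ by lemma \ref{lem:dominant}. For $c$ in $\cC$, we have
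$$p\,G(L(c))\,p=p\,G(e'L(c)e')\,p.$$
Hence $p\,Im(\cP)\,p$ is a fusion subcategory of $p\cA p$, and $\rho(\cP)\leq|\cA|$.
\end{proof}

\begin{Notation}
For $y>0$, let $\cI_y$ be the ideal of $\Mot_t$ consisting of the morphisms that factor through a direct sum of fusion categories of size strictly less than $y$.
\end{Notation}

The last two points of lemma \ref{lem:image} show that $\cI_y\cap Hom(\cC,\cD)$ is spanned by the $[\cM]$ with $\rho(\cM)<y$. By the first point, we obtain
\begin{equation}\label{eq:top}
Hom(\cE,\cC)/\cI_{|\cE|}=\mathbb{C}[Emb(\cE,\cC)].
\end{equation}
If $|\cC|\leq|\cE|$, then $Emb(\cE,\cC)$ is the set of Morita equivalences. By lemma \ref{lem:mass}, composing an indecomposable bimodule category with an invertible one introduces no coefficient. So the group algebra $\mathbb{C}[\Gamma_{\cE}]$ is a subalgebra of $End(\cE)$, and it maps isomorphically onto $End(\cE)/\cI_{|\cE|}$.

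\begin{Notation}
Choose a fusion category $\cE$ in every Morita class. Let $\Lambda$ be the set of pairs $\lambda=(\cE,\pi)$, with $\pi$ a class of irreducible representations of $\Gamma_{\cE}$, and put $|\lambda|=|\cE|$. Choose a primitive idempotent $\epsilon_{\lambda}$ of $\mathbb{C}[\Gamma_{\cE}]$ corresponding to $\pi$. In a decomposition of $\epsilon_{\lambda}$ into primitive orthogonal idempotents of $End(\cE)$, exactly one term lies outside of $\cI_{|\cE|}$. We denote this term by $\tilde{\epsilon}_{\lambda}$, and its image in $\Mot_t$ by $S_{\lambda}$.
\end{Notation}

\begin{Proposition}\label{prop:indecomposables}
For every $t$, the objects $S_{\lambda}$ form a complete and irredundant list of the indecomposable objects of $\Mot_t$. The least size of a fusion category having $S_{\lambda}$ as a summand is $|\lambda|$.
\end{Proposition}

\begin{proof}
An indecomposable object $S$ is a summand of some fusion category $\cE$, which we take of least size using (F1). If the corresponding idempotent were in $\cI_{|\cE|}$, then $S$ would be a summand of a sum of smaller fusion categories, and hence of one of them. So it lies outside of $\cI_{|\cE|}$. Two primitive idempotents of $End(\cE)$ outside of this ideal are conjugate if and only if their images in $\mathbb{C}[\Gamma_{\cE}]$ are. Therefore $S\cong S_{(\cE,\pi)}$ for exactly one $\pi$.

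Conversely, the identity of $S_{(\cE,\pi)}$ is not in $\cI_{|\cE|}$, so this object is not a summand of a smaller fusion category. If it is a summand of $\cE'$ with $|\cE'|=|\cE|$, then $Hom(\cE,\cE')$ is not contained in $\cI_{|\cE|}$. By (\ref{eq:top}), $\cE$ and $\cE'$ are Morita equivalent.
\end{proof}

\subsection{The Zeta Matrix}

Let $\cC$ be a fusion category, and let $M_1=\cC,M_2,\ldots,M_n$ represent the simple objects of $\mathfrak{C}=\Mod(\cC)$. Then $\cA=End_{\mathfrak{C}}(\boxplus_i M_i)$ is an indecomposable multifusion category of size $|\cC|$, and $\cA_{ij}=Hom_{\mathfrak{C}}(M_j,M_i)$.

\begin{Definition}
The zeta matrix of $\mathfrak{C}$ is the $n\times n$ matrix with entries
$$Z_{\mathfrak{C}}(t)_{ij}=\sum_{f\in Irr(\cA_{ij})}d(f)^{-2t}.$$
We also denote it by $Z_{\cC}(t)$.
\end{Definition}

\begin{Lemma}\label{lem:pairing}
In suitable orderings of the bases, the composition pairing of $Hom(\Vect,\cC)$ with $Hom(\cC,\Vect)$ has matrix $|\cC|^tZ_{\cC}(t)$. Consequently, the pairing
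$$Hom(\cE,\cC)\times Hom(\cC,\cE)\rightarrow\mathbb{C},\qquad (f,g)\mapsto Tr(g\circ f)$$
is non-degenerate if and only if $\det Z_{\cE^{mp}\boxtimes\cC}(t)\neq0$.
\end{Lemma}

\begin{proof}
By (F3), the indecomposable right $\cC$-module categories are the $\cA_{i1}$, the left ones are the $\cA_{1j}$, and the product of $\cA$ identifies $\cA_{i1}\boxtimes_{\cC}\cA_{1j}$ with $\cA_{ij}$. The normal weights are $|\cC|^{-1/4}R_{i1}$ and $|\cC|^{-1/4}R_{1j}$. Lemma \ref{lem:FP} gives $R_{i1}R_{1j}=|\cC|R_{ij}$, so the composite weight is $|\cC|^{-1/2}R_{ij}$. The indecomposable $(\Vect,\Vect)$-bimodule summands of $\cA_{ij}$ are its simple objects $f$, and $f$ has mass $d(f)^2/|\cC|$. This is the first claim. By rigidity, the trace pairing is the composition pairing for the object $\cE^{mp}\boxtimes\cC$, whence the second.
\end{proof}

\begin{Lemma}\label{lem:determinant}
The entire function $\det Z_{\cC}(t)$ has no zeros in some right half-plane. In particular, it has only countably many zeros.
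\end{Lemma}

\begin{proof}
For a simple 1-morphism $f$, the number $d(f)^2$ is the dimension of both $f\circ f^*$ and $f^*\circ f$. Each of them contains an identity. So $d(f)\geq1$, with equality exactly when $f$ is an equivalence. As $Re(t)$ tends to $+\infty$, the matrix $Z_{\cC}(t)$ thus converges, uniformly in $Im(t)$, to the diagonal matrix whose $i$-th entry is the number of classes of autoequivalences of $M_i$. This limit is invertible.
\end{proof}

\begin{Lemma}\label{lem:Gram}
The matrix $Z_{\cC}(0)$ is the Gram matrix of $n$ vectors in $K(\cZ(\cC))$, where $\cZ(\cC)$ is the Drinfeld center.
\end{Lemma}

\begin{proof}
We have $\cZ(\cA)\simeq\cZ(\cC)$ by \cite{KZ}. The forgetful functor $\cZ(\cA)\rightarrow\cA$ has a left adjoint $I$, and the underlying object of $I(X)$ is $\bigoplus_{Y\in Irr(\cA)}Y\otimes X\otimes Y^*$ (see \cite{BV}). It follows that
$$\langle I(e_i),I(e_j)\rangle=\sum_{Y\in Irr(\cA)}\langle e_i,Y\otimes e_j\otimes Y^*\rangle$$
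is the number of simple objects of $\cA_{ij}$.
\end{proof}

\begin{Example}\label{ex:pointed}
Let $A=(\mathbb{Z}/2\mathbb{Z})^k$ and $\cC=\Vect_A$. The center of $\cC$ is pointed with $|A|^2$ simple objects, and it maps dominantly onto every $\cA_{ii}$. So $\cA_{ii}$ is pointed, and the $r_{ij}$ simple objects of $\cA_{ij}$ all have the same dimension. We find that
$$Z_{\cC}(t)_{ij}=|A|^{-t}\,r_{ij}^{\,t+1}.$$
Suppose that $g=t+1$ is a non-negative integer. By lemma \ref{lem:Gram}, $(r_{ij}^{\,g})$ is a Gram matrix of vectors in $K(\cZ(\cC))^{\otimes g}$, so its rank is at most $2^{2kg}$. On the other hand, the classes in $H^2(A,\mathds{k}^{\times})$ already give $2^{k(k-1)/2}$ inequivalent module categories. Hence $\det Z_{\cC}(t)=0$ for large $k$.
\end{Example}

\subsection{Semisimplicity}

\begin{Proposition}\label{prop:bricks}
Let $x\geq1$, and assume that $\det Z_{\cE^{mp}\boxtimes\cC}(t)\neq0$ for all fusion categories $\cE$ and $\cC$ of size at most $x$. If $|\lambda|,|\nu|\leq x$, then $Hom(S_{\lambda},S_{\nu})$ is $\mathbb{C}$ for $\lambda=\nu$, and zero otherwise.
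\end{Proposition}

\begin{proof}
By lemma \ref{lem:pairing}, the trace pairing is non-degenerate between fusion categories of size at most $x$, and therefore between their summands. There are finitely many sizes $y\leq x$, and we argue by induction on $y$. Assume that the statement holds for labels of size less than $y$.

Let $|\nu|<y=|\lambda|$. Suppose that one of $Hom(S_{\nu},S_{\lambda})$ and $Hom(S_{\lambda},S_{\nu})$ is non-zero. Then there are $f:S_{\nu}\rightarrow S_{\lambda}$ and $g:S_{\lambda}\rightarrow S_{\nu}$ with $Tr(g\circ f)\neq0$. As $End(S_{\nu})=\mathbb{C}$, the composite $g\circ f$ is invertible. So $S_{\nu}$ is a summand of $S_{\lambda}$, contrary to proposition \ref{prop:indecomposables}. Both spaces are thus zero.

Now let $\lambda=(\cE,\pi)$ and $\lambda'=(\cE',\pi')$ both have size $y$. A morphism $S_{\lambda}\rightarrow S_{\lambda'}$ in $\cI_y$ factors through a sum of objects $S_{\nu}$ with $|\nu|<y$, so it vanishes. Therefore
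$$Hom(S_{\lambda},S_{\lambda'})\cong\epsilon_{\lambda'}\,\big(Hom(\cE,\cE')/\cI_y\big)\,\epsilon_{\lambda}.$$
By (\ref{eq:top}), this is zero if $\cE\neq\cE'$, and it is $\epsilon_{\lambda'}\mathbb{C}[\Gamma_{\cE}]\epsilon_{\lambda}$ otherwise. The result follows.
\end{proof}

\begin{Definition}
We say that $t$ is regular if $\det Z_{\cC}(t)\neq0$ for every fusion category $\cC$.
\end{Definition}

By (F1), there are countably many fusion categories. So lemma \ref{lem:determinant} shows that all but countably many $t$ are regular. In order to say something about the remaining values, we introduce functors that exist for every $t$.

\begin{Definition}
For $\lambda=(\cE,\pi)$, let $\Delta_{\lambda}$ be the linear functor from $\Mot_t$ to vector spaces given by
$$\Delta_{\lambda}(X)=\big(Hom(\cE,X)/\cI_{|\cE|}\big)\,\epsilon_{\lambda}.$$
\end{Definition}

By (\ref{eq:top}), the space $\Delta_{\lambda}(\cC)=\mathbb{C}[Emb(\cE,\cC)]\epsilon_{\lambda}$ does not depend on $t$. Its dimension $m_{\lambda}(\cC)$ is the multiplicity of $\pi$ in the permutation representation of $\Gamma_{\cE}$ on $Emb(\cE,\cC)$. It vanishes for $|\lambda|>|\cC|$, and hence for all but finitely many $\lambda$.

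\begin{Proposition}\label{prop:decomposition}
If $t$ is regular, then $\Mot_t$ is semisimple, and $\Delta_{\lambda}\cong Hom(S_{\lambda},-)$. In particular, every fusion category decomposes as
$$\cC\cong\bigoplus_{\lambda\in\Lambda}S_{\lambda}^{\oplus m_{\lambda}(\cC)}.$$
\end{Proposition}

\begin{proof}
Semisimplicity follows from propositions \ref{prop:indecomposables} and \ref{prop:bricks}. The natural map from $Hom(S_{\lambda},X)=Hom(\cE,X)\tilde{\epsilon}_{\lambda}$ to $\Delta_{\lambda}(X)$ is surjective. Its kernel consists of morphisms that factor through sums of objects $S_{\nu}$ with $|\nu|<|\lambda|$, and these are zero.
\end{proof}

\begin{Proposition}\label{prop:trace}
There are exponential polynomials $\delta_{\lambda}$ such that, for every $t\in\mathbb{C}$ and every endomorphism $a$ of an object of $\Mot_t$,
\begin{equation}\label{eq:trace}
Tr(a)=\sum_{\lambda\in\Lambda}\delta_{\lambda}(t)\,tr\big(\Delta_{\lambda}(a)\big).
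\end{equation}
For regular $t$, the number $\delta_{\lambda}(t)$ is the dimension of $S_{\lambda}$.
\end{Proposition}

\begin{proof}
For regular $t$, define $\delta_{\lambda}(t)$ to be the dimension of $S_{\lambda}$. Then (\ref{eq:trace}) holds by proposition \ref{prop:decomposition}. Apply it to the endomorphism $a=\epsilon_{\lambda}$ of $\cE$, where $\lambda=(\cE,\pi)$. Among the labels $\nu$ with $|\nu|\geq|\lambda|$, only those of the form $(\cE,\pi')$ have $\Delta_{\nu}(\cE)\neq0$. For these, $\Delta_{\nu}(\cE)=\mathbb{C}[\Gamma_{\cE}]\epsilon_{\nu}$, on which $\epsilon_{\lambda}$ has trace $1$ if $\nu=\lambda$, and $0$ otherwise. We obtain
$$\delta_{\lambda}(t)=Tr(\epsilon_{\lambda})-\sum_{|\nu|<|\lambda|}\delta_{\nu}(t)\,tr\big(\Delta_{\nu}(\epsilon_{\lambda})\big).$$
The traces in the sum are independent of $t$, because $\Gamma_{\cE}$ acts on the sets $Emb(\cE',\cE)$ by permutations. The first term is an exponential polynomial by remark \ref{rem:exponential}. By induction on $|\lambda|$, so is $\delta_{\lambda}$.

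Now let $a$ be a basis element of $End(\cC)$. Both sides of (\ref{eq:trace}) are exponential polynomials, and they agree on the dense set of regular $t$. So they agree for all $t$. The formula extends by linearity to $End(\cC)$, and then to direct sums and to summands.
\end{proof}

Recall that a morphism $f:X\rightarrow Y$ is negligible if $Tr(g\circ f)=0$ for all $g:Y\rightarrow X$. The negligible morphisms form a tensor ideal, and we denote the quotient by $\overline{\Mot}_t$.

\begin{Theorem}\label{thm:main}
Let $t\in\mathbb{C}$.
\begin{enumerate}
\item The indecomposable objects of $\Mot_t$ correspond to the pairs formed by a Morita class of fusion categories and an irreducible representation of its Brauer--Picard group.
\item The category $\Mot_t$ is semisimple if and only if $\det Z_{\mathfrak{C}}(t)\neq 0$ for every connected finite semisimple 2-category $\mathfrak{C}$. This holds for all but countably many $t$.
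\item The quotient of $\Mot_t$ by the negligible morphisms is always semisimple.
\end{enumerate}
\end{Theorem}

\begin{proof}
The first assertion is proposition \ref{prop:indecomposables}.

By \cite{Dec}, the connected finite semisimple 2-categories are the $\Mod(\cC)$ with $\cC$ fusion. So the condition in the second assertion says that $t$ is regular. We have seen that this holds outside of a countable set, and that it implies semisimplicity. Conversely, suppose that $\Mot_t$ is semisimple. Its unit is simple, so the composition pairing of $Hom(\Vect,\cC)$ with $Hom(\cC,\Vect)$ is perfect for every $\cC$. By lemma \ref{lem:pairing}, $t$ is regular.

For the third assertion, we use the following result (see \cite{AK}, and theorem 2.6 of \cite{EO}). Consider an additive, idempotent complete, rigid symmetric monoidal $\mathbb{C}$-linear category with finite-dimensional $Hom$-spaces, whose unit has only scalar endomorphisms. If all nilpotent endomorphisms have trace zero, then the quotient by the negligible morphisms is semisimple. Now, if $a$ is nilpotent, then so is every $\Delta_{\lambda}(a)$. Hence $Tr(a)=0$ by (\ref{eq:trace}), and the result applies to $\Mot_t$.
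\end{proof}

\begin{Remark}
Example \ref{ex:pointed} shows that no integer $t\geq-1$ is regular. In particular, $\Mot_0$ is not semisimple, so the deformation cannot be avoided. However, lemma \ref{lem:determinant} and proposition \ref{prop:bricks} show that the motives of the fusion categories of size at most $x$, with their sums and summands, form a semisimple category whenever $Re(t)$ is large enough in terms of $x$.
\end{Remark}

\begin{Corollary}
The category $\overline{\Mot}_0$ is equivalent to the category $Rep(G,z)$ of representations of an affine supergroup scheme $G$ on which an element $z$ acts as the parity. By contrast, $\Mot_t$ has no symmetric tensor functor to super vector spaces if $t$ is regular.
\end{Corollary}

\begin{proof}
Let $z(\cC)$ be the number of simple objects of $\cZ(\cC)$. It is multiplicative under $\boxtimes$. By lemmas \ref{lem:pairing} and \ref{lem:Gram}, the space of morphisms from $\cC$ to $\cD$ in $\overline{\Mot}_0$ has dimension at most $z(\cC)z(\cD)$. So if $X$ is a summand of $\bigoplus_i\cC_i$, the length of $X^{\otimes n}$ is at most $(\sum_iz(\cC_i))^{2n}$. By Deligne's theorem \cite{Del02}, a symmetric tensor category over $\mathbb{C}$ in which lengths of tensor powers grow at most exponentially has the form $Rep(G,z)$.

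Now let $\cC\neq\Vect$. The $n!$ permutations of the factors of $\cC^{\boxtimes n}$ give inequivalent invertible bimodule categories, as they act differently on $\cZ(\cC)^{\boxtimes n}$. Thus $\dim End(\cC^{\boxtimes n})\geq n!$. A tensor functor out of a semisimple tensor category is faithful, so it cannot take values in super vector spaces.
\end{proof}

\begin{Example}
The dimension of $\cC$ in $\Mot_t$ is computed from $\cC\boxtimes_{\cC^{mp}\boxtimes\cC}\cC$. If $\cC$ is pivotal, this category is $\cZ(\cC)$ as a module over itself (see \cite{FSS}). Lemma \ref{lem:pairing} then gives
$$\dim\cC=\sum_{X\in Irr(\cZ(\cC))}\left(\frac{|\cC|}{d(X)}\right)^{2t}.$$
For pseudo-unitary $\cC$, this is the Verlinde formula in genus $t+1$.

Let $\cC$ be the Fibonacci category, and $\varphi$ the golden ratio. Then $\cC$ has a single indecomposable module category, a trivial Brauer--Picard group, and no fusion subcategory other than $\Vect$ and itself. For regular $t$, its motive is the sum of the unit and of one other simple object, of dimension
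$$\big((\sqrt{5}\,\varphi)^t+(\sqrt{5}/\varphi)^t\big)^2-1.$$
\end{Example}

\subsection{Counting Bimodule Categories}

Let $n(\cC,\cD)$ be the number of classes of indecomposable $(\cC,\cD)$-bimodule categories. Equivalently, this is the number of classes of indecomposable linear 2-functors from $\Mod(\cC)$ to $\Mod(\cD)$.

\begin{Proposition}
For any fusion categories $\cC$ and $\cD$, we have
$$n(\cC,\cD)=\sum_{\lambda\in\Lambda}m_{\lambda}(\cC)\,m_{\lambda}(\cD).$$
If $\cC_1,\ldots,\cC_r$ are pairwise Morita inequivalent, the matrix $(n(\cC_i,\cC_j))$ is positive definite. If $\cC$ and $\cD$ are not Morita equivalent and $|\cC|\geq|\cD|$, then
$$n(\cC,\cC)+n(\cD,\cD)-2\,n(\cC,\cD)\geq|\Gamma_{\cC}|.$$
\end{Proposition}

\begin{proof}
The number $n(\cC,\cD)$ is the dimension of $Hom(\cC,\cD)$ in $\Mot_t$ for any $t$. Taking $t$ regular, the formula follows from proposition \ref{prop:decomposition}. So $n$ is the Gram matrix of the vectors $m(\cC)=(m_{\lambda}(\cC))_{\lambda}$.

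By (\ref{eq:top}), we have $m_{(\cC,\pi)}(\cC)=\dim\pi$. We also have $m_{(\cC,\pi)}(\cD)=0$ if $|\cD|\leq|\cC|$ and $\cD$ is not Morita equivalent to $\cC$. Looking at a category of largest size in a linear relation, we see that the vectors $m(\cC_i)$ are linearly independent. Finally,
$$\|m(\cC)-m(\cD)\|^2\geq\sum_{\pi}(\dim\pi)^2=|\Gamma_{\cC}|.\qedhere$$
\end{proof}

\begin{Corollary}
Two fusion categories $\cC$ and $\cD$ are Morita equivalent if and only if $n(\cC,\cC)=n(\cC,\cD)=n(\cD,\cD)$.
\end{Corollary}

\appendix

\section{Frobenius--Perron Theory}\label{sec:FP}

\subsection{Dimensions in Multifusion Categories}

We use that left and right duals in a multifusion category are isomorphic, and that the tensor product of two non-zero composable objects is non-zero.

\begin{proof}[Proof of lemma \ref{lem:FP}]
Fix $k$. For every $j$, the right $\cA_{kk}$-module category $\cA_{jk}$ is indecomposable, since a simple object $Y'$ is a summand of $Y\otimes(Y^*\otimes Y')$ for any simple $Y$. By proposition 3.4.4 of \cite{EGNO}, the vectors $Q$ in $K(\cA_{jk})$ with $Qx=FPdim(x)Q$ for all $x$ in $\cA_{kk}$ form a line, which contains a positive vector. Let $Q_j$ be the positive one with $\|Q_j\|^2=FPdim(\cA_{kk})$. In particular, $Q_k=\sum_xFPdim(x)x$.

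For $X$ in $\cA_{ij}$, the vector $XQ_j$ lies in the line spanned by $Q_i$. We define $d(X)$ by $XQ_j=d(X)Q_i$. Then $d$ is linear, multiplicative, and positive on simple objects. On $\cA_{ii}$, it is therefore the Frobenius--Perron dimension. The equality $\langle XQ_j,Q_i\rangle=\langle Q_j,X^*Q_i\rangle$ gives $d(X)=d(X^*)$. Hence $d(X)^2=FPdim(X\otimes X^*)$, and $d$ does not depend on $k$.

For $X$ simple in $\cA_{ik}$, we have
$$\langle X,Q_i\rangle=\langle e_k,X^*Q_i\rangle=d(X)\langle e_k,Q_k\rangle=d(X).$$
So $Q_i=R_{ik}$, which proves the first formula, and $\|R_{ik}\|^2=FPdim(\cA_{kk})$. Duality exchanges $R_{ik}$ and $R_{ki}$. This gives the second formula, and shows that $\|R_{ik}\|^2$ is independent of both indices.
\end{proof}

\subsection{Dominant Functors}

\begin{proof}[Proof of lemma \ref{lem:dominant}]
For $y$ in $K(\cA)$, let $D(y)$ be the matrix with entries $d(e_iye_j)$. By lemma \ref{lem:FP}, $D$ is a ring homomorphism that takes duals to transposes.

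Put $r=F(R_{\cC})$. As $F$ is dominant, $r$ is positive. It is self-dual, and $r^2=|\cC|r$. So $D(r)/|\cC|$ is a symmetric idempotent matrix with strictly positive entries. By the Perron--Frobenius theorem, it has rank one. Thus $D(r)=|\cC|\,vv^T$ for a positive unit vector $v$.

Let $q=\sum_{i,j}v_iv_jR_{ij}$. Lemma \ref{lem:FP} gives
$$rq=\sum_{i,j,k}D(r)_{ij}v_jv_kR_{ik}=|\cC|q,$$
and likewise $qr=|\cC|q$. Since $\cA$ is indecomposable and $r$ is positive, the operator $y\mapsto ryr$ on $K(\cA)$ has strictly positive entries. Both $r$ and $q$ are positive eigenvectors of this operator, so they are proportional. As $D(q)=|\cA|\,vv^T$, we find that $r=(|\cC|/|\cA|)\,q$. Comparing the coefficients of $e_i$ yields
$$\frac{|\cC|}{|\cA|}\,v_i^2=\sum_{c\in Irr(\cC)}d(c)\,\langle e_i,F(c)\rangle\geq1,$$
where the inequality comes from the unit of $\cC$. Since $v_i\leq1$, we get $|\cA|\leq|\cC|$.

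If equality holds, then $v_i=1$, so the unit of $\cA$ is simple. Moreover, $\langle e_i,F(c)\rangle=0$ for every simple object $c$ other than the unit. By rigidity, $F$ is fully faithful. Being dominant, it is an equivalence. The converse is clear.
\end{proof}

\end{document}
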